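\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[H\"older-Brascamp-Lieb inequalities without critical subspaces]
{H\"older-Brascamp-Lieb inequalities\\ without critical subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finiteness criterion of Bennett, Carbery, Christ, and Tao for
H\"older-Brascamp-Lieb inequalities is deduced, together with its localized and
discrete forms, from the submodularity of entropy and one short proposition about flags
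of subspaces.
\end{abstract}
\maketitle

\section{Formulation}

Let $H,H_1,\dots,H_m$ be Euclidean spaces of finite positive dimension, let
$\ell_j:H\to H_j$ be linear surjections, and let $p_j\in[1,\infty]$.
The problem is to decide when there is a constant $C<\infty$ such that
\begin{equation}\label{main}
\int_H\prod_{j=1}^m f_j(\ell_j(y))\,dy\le C\prod_{j=1}^m\|f_j\|_{L^{p_j}}
\end{equation}
for all nonnegative $f_j\in L^{p_j}(H_j)$. It goes back to Brascamp and Lieb \cite{BL}.
Barthe \cite{barthe} solved it for one-dimensional $H_j$, and Bennett, Carbery, Christ,
and Tao \cite{finite,structure} solved it in general.

The known proofs follow two routes. The proof in \cite{finite}, which builds on
\cite{finner,CLL}, interpolates between the extreme points of the polytope of admissible
exponents. At each extreme point it either discards a function or factors the integral
through a critical subspace, and it inducts on both $m$ and $\dim H$.
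Critical subspaces are also needed to obtain the certificates of Gressman \cite{gressman}.
Over finite fields, Brakensiek, Chen, Dhar, and Zhang \cite{BCDZ} have shortened this
argument by means of entropy; they keep the double induction, and move the exponents
until a critical subspace appears. The other route reduces \eqref{main} to Gaussians by
Lieb's theorem \cite{lieb}, which can be proved by optimal transport \cite{barthe} or heat flow
\cite{structure}, and then bounds a ratio of determinants
\cite{structure,BBFL,BH}.

The proof given here uses no critical subspaces, polytope, interpolation, or Gaussians.
From a sequence of would-be counterexamples we extract a flag of subspaces, by repeatedly
taking the linear image with the least entropy per dimension. The flag is constructed without
reference to the maps or the exponents. The hypotheses are used once, in the last line,
where they are applied to the members of the flag. For this reason the same construction
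also yields the localized and discrete theorems, for which \cite{finite} runs further inductions.
The argument is self-contained. Being a proof by contradiction, it gives no value for $C$ in
\eqref{main}; for explicit bounds see \cite{BH}.

The ingredients have precedents. The passage to entropy is the duality of Carlen and
Cordero-Erausquin \cite{CCE}. The flag is a Harder-Narasimhan filtration \cite{HN}; compare
\cite{fujishige} for polymatroids and \cite[\S1.3]{BdS} for real-valued submodular functions of
subspaces. That such filtrations require only chain conditions, and not real slopes, is
known from Rudakov \cite{rudakov}; see also \cite{CJ}. What appears to be new is their
application to entropies of linear images, with slopes that are sequences considered up to
bounded errors.

\section{Results}

Write $t_j=1/p_j\in[0,1]$, and for each subspace $V\subset H$ put
\begin{equation}
\delta(V)=\sum_{j=1}^m t_j\dim\ell_j(V)-\dim V.
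\end{equation}
The three theorems below are those of \cite[\S2]{finite}.

\begin{theorem}\label{thm:global}
Inequality \eqref{main} holds for some $C<\infty$ if and only if
\begin{equation}\label{globalhyp}
\delta(H)=0\quad\text{and}\quad\delta(V)\ge0\ \text{ for every subspace $V\subset H$.}
\end{equation}
\end{theorem}

More generally, part of the variable of integration may be confined to a ball.

\begin{theorem}\label{thm:partial}
Let $\ell_0$ be any linear map from $H$ to a Euclidean space, and let
$\Omega=\{y\in H:|\ell_0(y)|\le1\}$. Inequality \eqref{main}, with the integral taken over
$\Omega$, holds for some $C<\infty$ if and only if
\begin{alignat}{2}
\delta(V)&\ge0 &\quad&\text{for every subspace $V\subset\ker\ell_0$,}\label{large}\\
\delta(V)&\ge\delta(H) &&\text{for every subspace $V\subset H$.}\label{small}
\end{alignat}
\end{theorem}

Condition \eqref{small} is another way to write
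$\codim_H V\ge\sum_j t_j\codim_{H_j}\ell_j(V)$. With $V=\{0\}$ it gives $\delta(H)\le0$.
So when $\ell_0=0$ the two conditions together amount to \eqref{globalhyp}, and we recover
Theorem~\ref{thm:global}. When $\ell_0$ is the identity, only \eqref{small} remains, and we
obtain the local theorem of \cite{finite}.

For the last statement, tile each $H_j$ by a grid of unit cubes $Q$, and let
$\|f\|_{\ell^p(L^\infty)}$ be the $\ell^p$ norm of the family of numbers
$\|f\|_{L^\infty(Q)}$.

\begin{theorem}\label{thm:variants}
\textup{(a)} Let $\varphi_j:G\to G_j$ be homomorphisms of finitely generated Abelian groups.
The inequality
\[
\sum_{y\in G}\prod_j f_j(\varphi_j(y))\le C\prod_j\|f_j\|_{\ell^{p_j}(G_j)}
\]
holds for some $C<\infty$ and all $f_j\ge0$ if and only if
$\rank G'\le\sum_j t_j\rank\varphi_j(G')$ for every subgroup $G'\subset G$.

\textup{(b)} Inequality \eqref{main}, with $\ell^{p_j}(L^\infty)$ in place of $L^{p_j}$, holds
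for some $C<\infty$ if and only if $\delta(V)\ge0$ for every subspace $V\subset H$.
\end{theorem}

Sections~\ref{sec:flag} and~\ref{sec:global} contain the whole proof of sufficiency in
Theorem~\ref{thm:global}. Necessity is checked in \S\ref{sec:partial}.

\section{Submodular functions of subspaces}\label{sec:flag}

For real sequences $a=(a_k)$ and $b=(b_k)$, write $a\succeq b$ or $b\preceq a$ if $a_k-b_k$ is
bounded below. These relations can be chained, added, and multiplied by nonnegative constants, and
they persist along subsequences. In this section $H$ may be a finite-dimensional vector space over
any field, and $\codim$ means codimension in $H$.

\begin{definition}
A \emph{profile} on $H$ assigns to each subspace $V\subset H$ a real sequence $\phi(V)$, in such a
way that $\phi(H)=0$ and
\begin{equation}\label{submodular}
\phi(U)+\phi(V)\succeq\phi(U+V)+\phi(U\cap V)\quad\text{for all $U,V$.}
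\end{equation}
The \emph{slope} of a subspace $V\ne H$ is the sequence $\nu(V)=\phi(V)/\codim V$.
\end{definition}

No uniformity in the subspaces is asked for, here or below. To pass to a subsequence is to
restrict all sequences to one infinite set of indices.

\begin{lemma}\label{lem:slope}
Let $\phi$ be a profile on $H\ne\{0\}$. After passing to a subsequence, there is a subspace
$W\ne H$ such that $\phi(V)\succeq\nu(W)\codim V$ for every $V\subset H$.
\end{lemma}

\begin{proof}
We induct on $\dim H$. If $\nu(V)\succeq\nu(\{0\})$ for all $V\ne H$, as happens when $\dim H=1$,
take $W=\{0\}$. Otherwise let $A$ be a subspace of least dimension for which this relation fails, and
pass to a subsequence along which $\nu(A)\le\nu(\{0\})$. Then $\nu(U)\succeq\nu(A)$ for all
$U\subset A$.

As $A\neq\{0\}$, the induction hypothesis applies to $H/A$. It provides $W\supset A$ for which the
conclusion holds whenever $V\supset A$; in particular $\nu(A)\succeq\nu(W)$. For arbitrary $V$,
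\begin{align*}
\phi(V)&\succeq\phi(V+A)+\phi(V\cap A)-\phi(A)\\
&\succeq\nu(W)\codim(V+A)+\nu(A)\big(\codim(V\cap A)-\codim A\big)\\
&\succeq\nu(W)\codim V.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:flag}
Let $\phi$ be a profile on $H$. After passing to a subsequence, there are subspaces
$H=W_0\supsetneq W_1\supsetneq\dots\supsetneq W_r=\{0\}$ and sequences $c_0,\dots,c_{r-1}$,
with $c_i\succeq0$ for $i\ge1$, such that
\begin{equation}\label{flag}
\phi(V)\succeq\sum_{i<r}c_i\dim\big(W_i/(V\cap W_i)\big)\quad\text{for every $V\subset H$,}
\end{equation}
with equality for $V=\{0\}$. If $\phi(V)\succeq0$ for all $V$, then $c_0\succeq0$ as well.
\end{proposition}

\begin{proof}
For $H=\{0\}$ there is nothing to prove. Otherwise take $W$ from Lemma~\ref{lem:slope}, and set
\[
c_0=\nu(W),\qquad\psi(V)=\phi(V)-c_0\codim V.
\]
The last assertion is clear from this choice of $c_0$. The function $\psi$ satisfies
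\eqref{submodular}, vanishes at $W$, and is $\succeq0$ on every subspace. Hence
\[
\psi(V)\succeq\psi(V+W)+\psi(V\cap W)\succeq\psi(V\cap W).
\]
Moreover $\psi$ restricts to a profile on $W$. By induction on the dimension, this profile has a flag
$W=W_1\supsetneq\dots\supsetneq W_r=\{0\}$ with coefficients $c_1,\dots,c_{r-1}$, all of them $\succeq0$.
Inserting the resulting bound for $\psi(V\cap W)$ into the last display gives \eqref{flag}. The equality for
$V=\{0\}$ follows from the corresponding equality for $\psi$.
\end{proof}

\section{Proof of sufficiency in Theorem~\ref{thm:global}}\label{sec:global}

Call a random vector $X$ in a Euclidean space \emph{tame} if it has a bounded density $\rho$ of
bounded support. Its entropy $h(X)=-\E\log\rho(X)$ is then finite, and its images under linear
surjections are tame. In dimension zero, $h=0$. From $\log(q/\rho)\le q/\rho-1$ we get Gibbs'
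inequality:
\begin{equation}\label{gibbs}
\E\log q(X)\le-h(X)\quad\text{whenever $q\ge0$ and $\textstyle\int q\le1$.}
\end{equation}
For a subspace $V\subset H$, let $h_V(X)$ be the entropy of the orthogonal projection of $X$ onto
$V^\perp$. An invertible linear map changes entropy by the logarithm of its Jacobian. So for any linear
surjection $\ell$, the entropies $h(\ell X)$ and $h_{\ker\ell}(X)$ differ by a constant independent of $X$.
We need two standard consequences of \eqref{gibbs}.

\begin{lemma}\label{lem:entropy}
For any sequence of tame vectors $X_k$ in $H$, the formula $\phi(V)=(h_V(X_k))_k$ defines a profile.
\end{lemma}

\begin{proof}
Extend a basis of $U^\perp\cap V^\perp$ to a basis of $U^\perp$ and to a basis of $V^\perp$.
This produces linear maps $a,b,c$ such that $a$, $(a,b)$, $(a,c)$, $(a,b,c)$ are surjections with
kernels $U+V$, $U$, $V$, $U\cap V$. Let $\rho_a,\rho_{ab},\rho_{ac}$ be the densities of the
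images of a tame $X$ under the first three. Apply \eqref{gibbs} to $(aX,bX,cX)$ with
$q=\rho_{ab}\rho_{ac}/\rho_a$, taken to be $0$ where $\rho_a=0$. The result is
\[
h(aX,bX)+h(aX,cX)\ge h(aX)+h(aX,bX,cX),
\]
which is \eqref{submodular}.
\end{proof}

\begin{lemma}\label{lem:duality}
Let $\Omega\subset H$ be measurable. Suppose that
\[
D(X):=h(X)-\sum_j t_jh(\ell_jX)\le\log C
\]
for all tame $X$ with values in $\Omega$. Then \eqref{main} holds with the integral taken over $\Omega$.
\end{lemma}

\begin{proof}
We may assume that $\|f_j\|_{L^{p_j}}=1$. Let $F$ be a bounded measurable function, vanishing outside a bounded
subset of $\Omega$, with $0\le F\le\prod_jf_j\circ\ell_j$ and $I=\int F>0$. If $X$ has density $F/I$, then
\begin{equation}\label{duality}
\log I=h(X)+\E\log F(X)\le h(X)+\sum_j\E\log f_j(\ell_jX)\le D(X).
\end{equation}
The last step is \eqref{gibbs} with $q=f_j^{p_j}$, or the bound $f_j\le1$ a.e.\ if $p_j=\infty$.
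Thus $I\le C$. Now let $F$ increase to $\prod_jf_j\circ\ell_j$ on $\Omega$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:global}]
If \eqref{main} fails for every $C$, Lemma~\ref{lem:duality} supplies tame vectors $X_k$ with
$D(X_k)\to+\infty$. Apply Proposition~\ref{prop:flag} to their profile. Taking $V=\{0\}$ and
$V=\ker\ell$ in \eqref{flag}, we find that along a subsequence
\begin{equation}\label{box}
h(X_k)=\sum_ic_i\dim W_i,\qquad h(\ell X_k)\succeq\sum_ic_i\dim\ell(W_i)
\end{equation}
for every linear surjection $\ell$ defined on $H$; here both sides are read as sequences in $k$. Therefore
\begin{equation}\label{lastline}
-D(X_k)\succeq\sum_ic_i\,\delta(W_i).
\end{equation}
The term $i=0$ vanishes because $\delta(H)=0$. In every other term $c_i\succeq0$ and $\delta(W_i)\ge0$.
So $D(X_k)$ is bounded above along the subsequence, a contradiction.
\end{proof}

\begin{remark}
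The constant implicit in Lemma~\ref{lem:entropy} blows up as $U$ and $V$ approach a degenerate position.
A flag chosen for a single vector $X$ would thus lead to errors depending on $X$.
This is the reason for working with sequences: the flag stays fixed while $k\to\infty$.
\end{remark}

\begin{remark}
The right-hand sides of \eqref{box} are, up to bounded errors, the entropies of the uniform distribution on a box adapted
to the flag, and of its linear images. In this sense \eqref{box} is a counterpart, for arbitrary linear maps, of the
box theorem of Bollob\'as and Thomason \cite{BT} on coordinate projections.
\end{remark}

\section{Proof of Theorem~\ref{thm:partial}}\label{sec:partial}

\begin{proof}[Proof of necessity]
We use test functions of the same kind as in \cite{finite}. Given $V$ and $0<\eps\le R$, let
\[
S=\{v+w:\ v\in V,\ w\in V^\perp,\ |v|\le R,\ |w|\le\eps\},
\]
and let $f_j$ be the indicator function of $\ell_j(S)$. That set lies within $O(\eps)$ of a ball of radius
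$O(R)$ in $\ell_j(V)$, so its measure is $O(R^{\dim\ell_j(V)}\eps^{\codim\ell_j(V)})$.
If $S\subset\Omega$, the integral is at least the measure of $S$, and the inequality forces
\[
R^{-\delta(V)}\eps^{\delta(V)-\delta(H)}=O(1).
\]
Fixing a small $R$ and letting $\eps\to0$ gives \eqref{small}. When $V\subset\ker\ell_0$ we may instead fix
a small $\eps$ and let $R\to\infty$, which gives \eqref{large}. The case $\ell_0=0$ completes the proof of
Theorem~\ref{thm:global}.
\end{proof}

\begin{proof}[Proof of sufficiency]
We may assume that $\ell_0\ne0$. If the inequality fails, then as before there are tame vectors $X_k$, now with values in
$\Omega$, which satisfy $D(X_k)\to+\infty$, \eqref{box}, and \eqref{lastline}.

Let $s\ge1$ be the first index with $W_s\subset\ker\ell_0$. Choose a unit vector $e$ for which the
functional $u(y)=\langle\ell_0(y),e\rangle$ is not identically zero on $W_{s-1}$. Since $|uX_k|\le1$, we have
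$h(uX_k)\le\log2$. So \eqref{box} with $\ell=u$ shows that $\sum_{i<s}c_i\preceq0$. The right-hand side of
\eqref{lastline} equals
\[
\delta(H)\sum_{i<s}c_i+\sum_{0<i<s}c_i\big(\delta(W_i)-\delta(H)\big)+\sum_{i\ge s}c_i\,\delta(W_i).
\]
The first of these three terms is $\succeq0$ because $\delta(H)\le0$, the second by \eqref{small}, and the third by
\eqref{large}. This contradicts $D(X_k)\to+\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:variants}}

In both parts the profile will satisfy $\phi\succeq0$. Then $c_0\succeq0$ too, so the right-hand side of
\eqref{lastline} is $\succeq0$ as soon as $\delta\ge0$, whatever the value of $\delta(H)$.

\begin{proof}[Proof of \textup{(a)}]
Put $H=G\otimes\Q$ and $\ell_j=\varphi_j\otimes\Q$. Every subspace of $H$ is spanned by the image of a
subgroup, so the rank condition says that $\delta\ge0$. Let $X$ be a finitely supported random element of $G$, with image
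$\bar X$ in $H$, and let $h$ now denote Shannon entropy. The proofs of Lemmas~\ref{lem:entropy}
and~\ref{lem:duality} apply to counting measure, with annihilators in place of orthogonal complements and with no
Jacobians. Hence $\phi(V)=(k\,h(\bar X\bmod V))_k$ is a nonnegative profile. For this profile,
\eqref{lastline} says that $kD(\bar X)$ is bounded above along a subsequence. Thus $D(\bar X)\le0$.

The kernel of $G\to H$ is the finite torsion subgroup $T$, and $\ell_j\bar X$ is a function of
$\varphi_jX$. Therefore
\[
h(X)\le\log|T|+h(\bar X)\le\log|T|+\sum_jt_jh(\varphi_jX),
\]
and Lemma~\ref{lem:duality} gives the inequality with $C=|T|$. For torsion-free $G$ this is the sharp
constant $1$ of \cite{CDKSY}.

For necessity, let $g_1,\dots,g_d$ be independent elements of $G'$, where $d=\rank G'$, and let
$S=\{\sum_i n_ig_i:|n_i|\le R\}$. Then $|S|\ge R^d$, while $|\varphi_j(S)|=O(R^{\rank\varphi_j(G')})$.
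Test the inequality on the indicator functions of the sets $\varphi_j(S)$, and let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
We may take each $f_j$ to be constant on the cubes of the grid. The functions
$g_j(x)=\sup_{|z|<1}f_j(x-\ell_j(z))$ then satisfy $\|g_j\|_{L^{p_j}}\le C\|f_j\|_{\ell^{p_j}(L^\infty)}$;
normalize so that $\|g_j\|_{L^{p_j}}=1$. Take $I$ and $X$ as in \eqref{duality}, and put $Y=X+Z$, where $Z$ is
independent of $X$ and uniform on the open unit ball. Then $f_j(\ell_jX)\le g_j(\ell_jY)$. Also $h(X)\le h(Y)$, as one
sees by applying \eqref{gibbs} to $X+z$, with $q$ the density of $Y$, and averaging over $z$. So the
computation in \eqref{duality} gives $\log I\le D(Y)$.

The density of each projection of $Y$ is bounded by the supremum of the density of the same projection of $Z$. Every
sequence of such vectors $Y$ therefore has a profile $\phi\succeq0$, and \eqref{lastline} shows that $D(Y)$ is bounded above.
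Necessity follows from the test functions of \S\ref{sec:partial}, with $\eps=1$ and $R\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{barthe} F.~Barthe, \emph{On a reverse form of the Brascamp-Lieb inequality},
Invent. Math. \textbf{134} (1998), 335--361.

\bibitem{BH} T.~B\'enard and W.~He, \emph{Effective Brascamp-Lieb inequalities}, arXiv:2511.11091.

\bibitem{BBFL} J.~Bennett, N.~Bez, T.~C.~Flock, and S.~Lee,
\emph{Stability of the Brascamp-Lieb constant and applications}, arXiv:1508.07502.

\bibitem{finite} J.~Bennett, A.~Carbery, M.~Christ, and T.~Tao,
\emph{Finite bounds for H\"older-Brascamp-Lieb multilinear inequalities},
Math. Res. Lett. \textbf{17} (2010), 647--666; arXiv:math/0505691.

\bibitem{structure} J.~Bennett, A.~Carbery, M.~Christ, and T.~Tao,
\emph{The Brascamp-Lieb inequalities: finiteness, structure and extremals},
Geom. Funct. Anal. \textbf{17} (2008), 1343--1415.

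\bibitem{BT} B.~Bollob\'as and A.~Thomason,
\emph{Projections of bodies and hereditary properties of hypergraphs},
Bull. London Math. Soc. \textbf{27} (1995), 417--424.

\bibitem{BCDZ} J.~Brakensiek, Y.~Chen, M.~Dhar, and Z.~Zhang,
\emph{Combinatorial bounds for list recovery via discrete Brascamp-Lieb inequalities}, arXiv:2510.13775.

\bibitem{BL} H.~J.~Brascamp and E.~H.~Lieb,
\emph{Best constants in Young's inequality, its converse, and its generalization to more than three functions},
Adv. Math. \textbf{20} (1976), 151--173.

\bibitem{BdS} E.~Breuillard and N.~de Saxc\'e, \emph{A subspace theorem for manifolds}, arXiv:2101.04055.

\bibitem{CCE} E.~A.~Carlen and D.~Cordero-Erausquin,
\emph{Subadditivity of the entropy and its relation to Brascamp-Lieb type inequalities},
Geom. Funct. Anal. \textbf{19} (2009), 373--405.

\bibitem{CLL} E.~A.~Carlen, E.~H.~Lieb, and M.~Loss,
\emph{A sharp analog of Young's inequality on $S^N$ and related entropy inequalities},
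J. Geom. Anal. \textbf{14} (2004), 487--520.

\bibitem{CJ} H.~Chen and M.~Jeannin, \emph{Harder-Narasimhan games}, arXiv:2306.08283.

\bibitem{CDKSY} M.~Christ, J.~Demmel, N.~Knight, T.~Scanlon, and K.~Yelick,
\emph{On H\"older-Brascamp-Lieb inequalities for torsion-free discrete Abelian groups}, arXiv:1510.04190.

\bibitem{finner} H.~Finner, \emph{A generalization of H\"older's inequality and some probability inequalities},
Ann. Probab. \textbf{20} (1992), 1893--1901.

\bibitem{fujishige} S.~Fujishige,
\emph{Lexicographically optimal base of a polymatroid with respect to a weight vector},
Math. Oper. Res. \textbf{5} (1980), 186--196.

\bibitem{gressman} P.~T.~Gressman,
\emph{Finiteness of the H\"older-Brascamp-Lieb constant revisited}, arXiv:2503.15656.

\bibitem{HN} G.~Harder and M.~S.~Narasimhan,
\emph{On the cohomology groups of moduli spaces of vector bundles on curves},
Math. Ann. \textbf{212} (1975), 215--248.

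\bibitem{lieb} E.~H.~Lieb, \emph{Gaussian kernels have only Gaussian maximizers},
Invent. Math. \textbf{102} (1990), 179--208.

\bibitem{rudakov} A.~Rudakov, \emph{Stability for an abelian category},
J. Algebra \textbf{197} (1997), 231--245.

\end{thebibliography}

\end{document}
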